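\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iPoms}{\mathsf{iPoms}}
\newcommand{\iiPoms}{\mathsf{iiPoms}}
\newcommand{\evord}{\dashrightarrow}
\newcommand{\subsu}{\sqsubseteq}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Down}{\mathord{\Downarrow}}
\newcommand{\wid}{\mathsf{wd}}
\newcommand{\spr}{\mathsf{sp}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\half}{\tfrac12}
\newcommand{\cH}{\mathcal{H}}
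\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\phi}{\varphi}

\title{A Sharp B\"uchi-Elgot-Trakhtenbrot Theorem\\ for Higher-Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Amrane et al., the subsumption closure of an MSO-definable set of interval pomsets with interfaces (ipomsets) of bounded width is the language of a finite higher-dimensional automaton (HDA). We determine how far this result extends. To every ipomset, interval or not, we attach a number called its spread, and we prove the theorem for MSO-definable sets of bounded spread. Over two or more letters this hypothesis is optimal: an MSO-definable class closed under relabelling satisfies the theorem if and only if its spread is bounded. Moreover, a sentence defining the closure can be computed in polynomial time. This answers two questions of Amrane et al. We also show that the correspondence restricts to first-order logic: a set of interval ipomsets is the language of a finite aperiodic HDA if and only if it is first-order definable, of bounded width, and closed under subsumption.
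\end{abstract}

\section{Introduction}

Finite automata and monadic second-order logic (MSO) describe the same languages of finite words \cite{Buchi,Elgot,Trakh}, and under this correspondence first-order logic (FO) matches the counter-free automata \cite{MP,Schutz}. For concurrent systems, whose executions are labelled partial orders or \emph{pomsets}, MSO is in general stronger than finite automata, and the pomsets have to be restricted. Logical characterisations are known, for instance, for series-parallel pomsets \cite{Kuske} and for the pomset languages of step transition systems \cite{KM,FM}.

\emph{Higher-dimensional automata} (HDAs) \cite{Pratt,Glabbeek} have a cell of dimension $n$ wherever $n$ events may run together. Their executions are \emph{interval} pomsets with interfaces (\emph{ipomsets}), and their languages are closed under \emph{subsumption}: an execution stays accepted when concurrent events are put in sequence \cite{FJSZ21}. Amrane, Bazille, Clement, Fahrenberg, Fortin and Ziemia\'nski \cite{BET}, building on \cite{ABFF}, proved that the languages of finite HDAs are the MSO-definable sets of interval ipomsets which have bounded width and are closed under subsumption. More strongly, they showed that the subsumption closure of any MSO-definable set of interval ipomsets of bounded width is accepted by a finite HDA, and so is again MSO-definable.

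Specifications need not be interval orders, however. Two independent processes with two actions each already form a non-interval pomset. For arbitrary pomsets the closure may fail to be MSO-definable, even in width two \cite[Example~37]{FM}. It is asked in \cite{BET} whether definability of the closure extends to any class strictly between interval and arbitrary pomsets. A second question there is whether a formula for the closure can be obtained more efficiently than by translating to an automaton and back.

We answer both questions. The \emph{spread} of an ipomset is the largest number of events in a prefix which can be told apart by their relations to the events outside that prefix. We prove the following.
\begin{enumerate}
\item If an MSO-definable set of \emph{arbitrary} ipomsets has bounded spread, then the interval ipomsets which it subsumes form the language of a finite HDA (Theorem~\ref{th:main}). Interval ipomsets of width $k$ have spread at most $k^2$, so this contains the theorem of \cite{BET}. It also covers bounded-width pomsets which are series-parallel, or which have no two long concurrent chains.
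\item The hypothesis is optimal. Over at least two letters, in \emph{every} class of unbounded spread that is closed under relabelling, the conclusion fails already for a first-order property (Theorem~\ref{th:dichotomy}).
\item For a sentence $\phi$ and a bound $k$ on the spread, the closure is defined by an explicit sentence of size $O(k^2|\phi|+k^4)$ (Theorem~\ref{th:closure}).
\item A subsumption-closed set of interval ipomsets of bounded width is FO-definable if and only if it is accepted by a finite \emph{aperiodic} HDA (Theorem~\ref{th:main}).
\end{enumerate}

The last item continues recent work on first-order logic. Clement, Erlich and Ledent \cite{CEL} proved a Kamp theorem for ipomsets. Erlich, Ledent and Ziemia\'nski \cite{ELZ} characterised FO by aperiodic categories, showed that counter-free HDAs accept only FO-definable languages, and left the converse open. For nondeterministic automata there are two standard forms of counter-freeness, which have the same power over words \cite{DG}. We decide the converse for both. It holds for aperiodicity, and it fails for the stronger condition that every root of a loop is a loop (Example~\ref{ex:strong}).

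For pomsets without event order, sufficient conditions akin to bounded spread are known: the boundedness conditions of Kuske and Morin \cite{KM} and of Fanchon and Morin \cite{FM}, and the coverings of Hasse diagrams by boundedly many paths used by de Oliveira Oliveira \cite{Oliveira}. Spread also accounts for the event order, which alone can destroy regularity, and we are not aware of an earlier necessity result for arbitrary classes. Our closure formula combines definable linear orders in the style of \cite{Courcelle} with the usual coding behind linear clique-width \cite{CE}. Our aperiodic HDA adapts Conway's universal automaton \cite{LS} to the track objects of \cite{FJSZ21}.

The paper is organised as follows. Section~\ref{se:prelim} collects definitions and the results which we quote. Section~\ref{se:spread} introduces spread and its obstructions. In Section~\ref{se:closure} we express subsumption in MSO, and in Section~\ref{se:universal} we construct HDAs which preserve aperiodicity. Section~\ref{se:bet} contains the main theorem and the proof of its optimality.

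\section{Ipomsets, Automata and Logic}\label{se:prelim}

In this section we fix our notation, which is mostly that of \cite{BET}, except that ipomsets are not assumed to be interval. Throughout, $\Sigma$ is a fixed finite alphabet.

\subsection{Pomsets with interfaces}

An \emph{ipomset} $(P,<,\evord,S,T,\lambda)$ is a finite set of \emph{events} with a strict partial order $<$ (\emph{precedence}), an acyclic relation $\evord$ (\emph{event order}), a set $S$ of $<$-minimal \emph{sources}, a set $T$ of $<$-maximal \emph{targets}, and a labelling $\lambda\colon P\to\Sigma$. For $x\ne y$, exactly one of
\[
x<y,\qquad y<x,\qquad x\evord y,\qquad y\evord x
\]
must hold, and $\tp(x,y)\in\{<,>,\evord,\dashleftarrow\}$ records which one. In the last two cases $x$ and $y$ are \emph{concurrent}. The sets $S$ and $T$ are the \emph{interfaces}, and events outside $S\cup T$ are \emph{inner}. Isomorphic ipomsets are identified, and $\iPoms$ is the set of all ipomsets.

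Chains and antichains refer to $<$. The \emph{width} $\wid(P)$ is the largest size of an antichain, and $L_{\le k}=\{P\in L\mid \wid(P)\le k\}$. We call $P$ \emph{interval} if there are real intervals $[\beta(x),\varepsilon(x)]$ such that $x<y$ iff $\varepsilon(x)<\beta(y)$. Equivalently, $P$ does not contain two concurrent chains of two events each. The set of interval ipomsets is $\iiPoms$.

A \emph{conclist} is a finite, labelled set totally ordered by $\evord$; every antichain is one. A \emph{starter} (\emph{terminator}) is an antichain in which all events are targets (sources), and the identity $\id_U$ on a conclist $U$ is both. If $T_P$ and $S_Q$ are the same conclist, the \emph{gluing} $P*Q$ is the union of $P$ and $Q$ along it, with sources $S_P$, targets $T_Q$, and the additional precedences $(P\setminus T_P)\times(Q\setminus S_Q)$. With this composition $\iiPoms$ is a category, and each interval ipomset is a gluing of starters and terminators \cite{BET}.

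We write $P\subsu Q$, and say that $Q$ \emph{subsumes} $P$, if the events of $P$ and $Q$ can be identified so that labels and interfaces agree, ${<_Q}\subseteq{<_P}$, and ${\evord_P}\subseteq{\evord_Q}$. This relation is transitive, is compatible with gluing, and implies $\wid(P)\le\wid(Q)$. For $L\subseteq\iPoms$ let
\[
L\Down=\{P\in\iPoms\mid \exists Q\in L: P\subsu Q\},\qquad L\down=L\Down\cap\iiPoms .
\]
A \emph{language} is a set $L$ with $L\down=L$. The \emph{quotient} of $L\subseteq\iiPoms$ by $P\in\iiPoms$ is
\[
P\backslash L=\{R\in\iiPoms\mid S_R=T_P,\ P*R\in L\}.
\]

\subsection{Higher-dimensional automata}

An \emph{HDA} $\cH$ has a set $\cH[U]$ of \emph{cells} for each conclist $U$, sets of \emph{start} and \emph{accept} cells, and \emph{face maps} $\delta^0_A,\delta^1_A\colon\cH[U]\to\cH[U\setminus A]$ for $A\subseteq U$. These satisfy $\delta^\nu_\emptyset=\mathrm{id}$ and, for disjoint $A$ and $B$, $\delta^\nu_A\delta^\nu_B=\delta^\nu_{A\cup B}$ and $\delta^0_A\delta^1_B=\delta^1_B\delta^0_A$.

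For $q\in\cH[U]$ there is a \emph{step} from $\delta^0_Aq$ to $q$, labelled by the starter on $U$ with sources $U\setminus A$, and a step from $q$ to $\delta^1_Aq$, labelled by the terminator on $U$ with targets $U\setminus A$. We write $p\xrightarrow{P}q$ if some path of steps from $p$ to $q$ has labels which glue to $P$. The set $L(\cH)$ consists of all $P$ with $p\xrightarrow{P}q$ for a start cell $p$ and an accept cell $q$. It is called \emph{regular} if $\cH$ is finite.

\begin{lemma}[\cite{FJSZ21,FJSZ24,FZ}]\label{le:paths}
Let $P,Q\in\iiPoms$. In every HDA,
\begin{enumerate}
\item $p\xrightarrow{P*Q}r$ if and only if $p\xrightarrow{P}q\xrightarrow{Q}r$ for some $q$;
\item if $p\xrightarrow{Q}q$ and $P\subsu Q$, then $p\xrightarrow{P}q$.
\end{enumerate}
\end{lemma}

Hence $L(\cH)$ is a language. A regular language has bounded width. It also has finitely many quotients, since $P\backslash L(\cH)$ depends only on the set of cells which $P$ reaches from the start cells.

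\begin{definition}
A finite HDA is \emph{aperiodic} if there is $n$ such that $p\xrightarrow{P^n}q$ is equivalent to $p\xrightarrow{P^{n+1}}q$, for all cells $p,q$ and all $P\in\iiPoms$ with $S_P=T_P$. It is \emph{strongly counter-free} if $q\xrightarrow{P^m}q$ with $m\ge1$ always implies $q\xrightarrow{P}q$.
\end{definition}

\subsection{Logic}

FO and MSO formulas speak about events, using $<$, $\evord$, and unary predicates for the letters, the sources and the targets. The set of models of a sentence $\phi$ in $\iPoms$ is $L(\phi)$. The size $|\phi|$ is the number of symbols, with each variable counted as one symbol. Being interval and having width at most $k$ are first-order properties, so for subsets of $\iiPoms$ or $\iiPoms_{\le k}$ it does not matter in which ambient class definability is understood. We rely on two theorems.

\begin{theorem}[\cite{BET}]\label{th:bet}
If $L\subseteq\iiPoms$ is MSO-definable, then $L_{\le k}\down$ is regular for every $k$. Every regular language is MSO-definable. Both translations are effective.
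\end{theorem}

\begin{theorem}[\cite{ELZ}]\label{th:elz}
A set $L\subseteq\iiPoms_{\le k}$ is FO-definable if and only if it is the inverse image of a set of morphisms under a functor from $\iiPoms_{\le k}$ to a finite category in which every endomorphism $e$ satisfies $e^n=e^{n+1}$ for some $n$.
\end{theorem}

\section{Cuts and Spread}\label{se:spread}

In this section we define spread and show that it is large only in the presence of a large antichain or a long ladder.

\begin{definition}
A \emph{cut} of an ipomset $Q$ is a subset $I$ which is downward closed for $<$. Events $x,x'\in I$ are \emph{$I$-equivalent} if $\tp(x,y)=\tp(x',y)$ for all $y\notin I$. The \emph{spread} $\spr(Q)$ is the largest number of $I$-equivalence classes over all cuts $I$. For $L\subseteq\iPoms$ we put $L_{[k]}=\{Q\in L\mid\spr(Q)\le k\}$.
\end{definition}

\begin{lemma}\label{le:width}
Every ipomset satisfies $\wid(Q)\le2\,\spr(Q)$. If $Q$ is interval, then $\spr(Q)\le\wid(Q)^2$.
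\end{lemma}

\begin{proof}
Let $x_1\evord\dotsb\evord x_n$ be an antichain and let $I$ be the cut generated by the $x_i$ with odd $i$. It contains no $x_i$ with even $i$. For odd $i<j$, the event $x_{i+1}$ distinguishes $x_i$ from $x_j$. So there are at least $n/2$ classes.

Now let $Q$ be interval of width $k\ge1$, and let $I\ne Q$ be a cut (the cut $Q$ has one class). Put $\tau=\min\{\varepsilon(y)\mid y\notin I\}$. As $I$ is a cut, $\beta(x)\le\tau$ for all $x\in I$. At most $k-1$ events of $I$ have an interval containing $\tau$, since some event outside $I$ has one too.

Every other $x\in I$ has $\varepsilon(x)<\tau$. Such an $x$ is concurrent with the events of
\[
J_x=\{y\notin I\mid\beta(y)\le\varepsilon(x)\}
\]
and precedes the remaining events outside $I$. The sets $J_x$ are nested. Moreover $J_x\cup\{x\}$ is an antichain, because all its intervals contain $\varepsilon(x)$. The class of $x$ is therefore determined by $j=|J_x|\le k-1$ and by one of $j+1$ positions in the event order of this antichain. In total there are at most $k-1+k(k+1)/2\le k^2$ classes.
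\end{proof}

\begin{definition}
A \emph{ladder} of length $n$ consists of disjoint chains $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ such that no event of $Y$ precedes an event of $X$, and one of the following holds:
\begin{itemize}
\item[(L1)] $x_i<y_j$ if and only if $i\le j$;
\item[(L2)] $x_i\evord y_j$ for $i\le j$, and $y_j\evord x_i$ for $i>j$.
\end{itemize}
The indices need not follow the order of the chains. The pairs $(x_i,y_i)$ are the \emph{rungs}.
\end{definition}

Deleting rungs from a ladder leaves a ladder.

\begin{lemma}\label{le:ladder}
If $Q$ contains a ladder of length $n$, then $\spr(Q)\ge n$. If it contains none and $\wid(Q)\le w$, then $\spr(Q)\le w\,n^{2w}$.
\end{lemma}

\begin{proof}
The cut generated by $X$ avoids $Y$, and $y_i$ distinguishes $x_i$ from $x_j$ for $i<j$. This gives the first claim.

For the second, use Dilworth's theorem to partition $Q$ into chains $C_1,\dots,C_w$. Fix a cut $I$ and let $X=C_p\cap I$ and $Y=C_q\setminus I$. It suffices to show that the rows $(\tp(x,y))_{y\in Y}$, for $x\in X$, take at most $n^2$ values.

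We use the following observation. If sets $N(x)$ satisfy $N(x_1)\supsetneq\dotsb\supsetneq N(x_{n+1})$ and we choose $y_j\in N(x_j)\setminus N(x_{j+1})$, then $y_j\in N(x_i)$ if and only if $i\le j$.

The sets $\{y\in Y\mid x<y\}$ are nested, since $X$ is a chain. As there is no ladder (L1) of length $n$, they take at most $n$ values. Fix a value $N$ and let $X'$ be the set of those $x$ which have it. Each $x\in X'$ is concurrent with all of $Y\setminus N$. The sets $\{y\in Y\setminus N\mid x\evord y\}$, for $x\in X'$, are also nested, for otherwise we would find a cycle $x\evord y\evord x'\evord y'\evord x$. As there is no ladder (L2) of length $n$, they too take at most $n$ values.
\end{proof}

\begin{example}\label{ex:classes}
For $n\ge2$, let $\cD_n$ be the class of ipomsets without two concurrent chains of $n$ events each. These classes are FO-definable, and $\iiPoms=\cD_2\subsetneq\cD_3\subsetneq\dotsb$. In a ladder of length $2n$, the chains $\{x_{n+1},\dots,x_{2n}\}$ and $\{y_1,\dots,y_n\}$ are concurrent. So $(\cD_n)_{\le k}$ has bounded spread for all $n$ and $k$.
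\end{example}

\begin{example}
Consider series-parallel pomsets, where in a parallel composition the event order goes from the first factor to the second. A ladder (L1) of length $3$ contains the induced shape $y_1<y_2>x_2<x_3$, which series-parallel orders exclude. The two chains of a ladder (L2) would lie in the two factors of a parallel composition, which is impossible for length at least $2$. So bounded width implies bounded spread here too, although this class is contained in no $\cD_n$.
\end{example}

\section{Subsumptions in MSO}\label{se:closure}

We now show that an ipomset of small spread can be described by a few sets of events inside any ipomset which it subsumes. This yields a formula for the closure without using automata.

\begin{theorem}\label{th:closure}
Given an MSO sentence $\phi$ and $k\ge1$, one can compute, in time polynomial in $|\phi|$ and $k$, an MSO sentence $\phi^{\Downarrow}_k$ of size $O(k^2|\phi|+k^4)$ such that $L(\phi^{\Downarrow}_k)=L(\phi)_{[k]}\Down$.
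\end{theorem}

\begin{proof}
Write $[k]=\{1,\dots,k\}$. A \emph{code} on an ipomset $P$ consists of a partition of $P$ into possibly empty chains $C_1,\dots,C_{2k}$ and, for each event $z$, of
\[
c_z\in[k],\qquad m_z\colon[k]\to[k],\qquad r_z\colon[k]\to\{<,\evord,\dashleftarrow\}.
\]
A code is stored in $k^2+6k$ set variables. A formula $\mathsf{Code}$ of size $O(k^3)$ states that these variables represent a code.

\emph{A linear order.} Let $v_i(x)=|\{z\in C_i\mid z\le x\}|$. The vector $v(x)=(v_1(x),\dots,v_{2k}(x))$ determines $\{z\mid z\le x\}$, and hence $x$. If $x<y$, then $v(x)\le v(y)$ in each coordinate. Comparing these vectors lexicographically thus gives a linear order $\lhd$ which extends $<$. The inequality $v_i(x)\le v_i(y)$ is expressed by $\forall z\in C_i\,(z\le x\Rightarrow z\le y)$. So $\lhd$ and its successor relation have definitions of size $O(k^2)$.

\emph{Decoding.} Let $z_1\lhd\dotsb\lhd z_n$ be the events. For $i\le j$ define $\gamma_j(z_i)\in[k]$ by
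\[
\gamma_i(z_i)=c_{z_i},\qquad \gamma_{j+1}(z_i)=m_{z_{j+1}}(\gamma_j(z_i)).
\]
For $i<j$, the \emph{decoded type} of $(z_i,z_j)$ is $r_{z_j}(\gamma_{j-1}(z_i))$. The statement that $x\lhd y$ and $(x,y)$ has decoded type $\rho$ is expressed by a formula $\theta_\rho(x,y)$ of size $O(k^2)$. It says that $x\lhd y$ and that there is a partition $Y_1,\dots,Y_k$ of $\{z\mid x\unlhd z\lhd y\}$ such that
\begin{itemize}
\item $x\in Y_{c_x}$;
\item if $z\in Y_i$ has successor $z'\lhd y$, then $z'\in Y_{m_{z'}(i)}$;
\item if $z\in Y_i$ has successor $y$, then $r_y(i)=\rho$.
\end{itemize}
Let $x<'y$ stand for $\theta_<(x,y)$, and $x\evord'y$ for $\theta_{\evord}(x,y)\lor\theta_{\dashleftarrow}(y,x)$. For a formula $\psi$, let $\psi'$ be the result of replacing $<$ and $\evord$ by $<'$ and $\evord'$.

\emph{The sentence.} Let $\chi_k$ state the axioms of ipomsets and that no cut contains $k+1$ pairwise inequivalent events. This is an MSO sentence of size $O(k^2)$. We define $\phi^{\Downarrow}_k$ by quantifying the code variables existentially in
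\[
\mathsf{Code}\ \land\ \chi_k'\ \land\ \phi'\ \land\ \forall x,y.\,\big((x<'y\Rightarrow x<y)\land(x\evord y\Rightarrow x\evord'y)\big).
\]
The bounds on size and time follow. If $P\models\phi^{\Downarrow}_k$, then $Q=(P,<',\evord',S,T,\lambda)$ belongs to $L(\phi)_{[k]}$ and subsumes $P$.

Conversely, let $P\subsu Q\in L(\phi)_{[k]}$, both on the same events. Lemma~\ref{le:width} gives $\wid(P)\le\wid(Q)\le2k$, so $P$ has a partition into $2k$ chains, and this fixes $\lhd$. Each $I_j=\{z_1,\dots,z_j\}$ is a cut of $P$ and therefore of $Q$. Number the $I_j$-equivalence classes in $Q$ injectively by elements of $[k]$, and let $c_{z_j}$ be the number of the class of $z_j$.

Events which are $I_j$-equivalent are also $I_{j+1}$-equivalent. They have the same type in $Q$ with respect to $z_{j+1}$, and this type is not $>$. So we may let $m_{z_{j+1}}$ send the number of an $I_j$-class to that of the $I_{j+1}$-class containing it, and let $r_{z_{j+1}}$ send it to this common type. All other values are chosen arbitrarily. By induction, $\gamma_j(z_i)$ is the number of the $I_j$-class of $z_i$. The decoded structure is therefore $Q$, and $P\models\phi^{\Downarrow}_k$.
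\end{proof}

For interval ipomsets, this answers the efficiency question of \cite{BET}.

\begin{corollary}
Given $\phi$ and $k\ge1$, a sentence of size $O(k^4|\phi|+k^8)$ which defines $(L(\phi)\cap\iiPoms_{\le k})\down$ can be computed in time polynomial in $|\phi|$ and $k$.
\end{corollary}

\begin{proof}
Conjoin $\phi$ with a sentence of size $O(k^2)$ defining $\iiPoms_{\le k}$. By Lemma~\ref{le:width}, all models now have spread at most $k^2$. Apply Theorem~\ref{th:closure} with this bound, and conjoin the result with a sentence defining $\iiPoms$.
\end{proof}

\section{From Languages to Aperiodic HDAs}\label{se:universal}

In this section we build an HDA from the quotients of a regular language, in a way that introduces no periodic behaviour. All ipomsets in this section are interval.

\subsection{Stages}

A \emph{stage} of $P$ is a map $f\colon P\to\{0,\half,1\}$ such that $x<y$ and $f(y)>0$ imply $f(x)=1$. The values mean ``not started'', ``active'' and ``terminated''; stages are the cells of the track object of $P$ in \cite{FJSZ21}. The set $\act(f)=f^{-1}(\half)$ is an antichain.

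Stages are ordered pointwise. For $f\le g$, let $P[f,g]$ be the restriction of $P$ to
\[
\{x\mid f(x)<1,\ g(x)>0\},
\]
with sources $\act(f)$ and targets $\act(g)$. The \emph{initial} stage $s_P$ is $\half$ on $S_P$ and $0$ elsewhere. The \emph{final} stage $t_P$ is $\half$ on $T_P$ and $1$ elsewhere. Thus $P[s_P,t_P]=P$, and $P[f,f]$ is an identity.

The \emph{cube} of $f$ is the set of maps $P\to\{0,\half,1\}$ which agree with $f$ outside $\act(f)$. All of them are stages. We identify them with the stages of the conclist $\act(f)$, and for $g\le h$ in the cube we then have $P[g,h]=\act(f)[g,h]$.

\begin{lemma}\label{le:three}
If $f\le g\le h$ are stages of $P$, then $P[f,g]*P[g,h]\subsu P[f,h]$.
\end{lemma}

\begin{proof}
The two factors cover the events of $P[f,h]$ and intersect in $\act(g)$. Labels and outer interfaces agree, and the event order of the gluing is inherited from $P$. Let $x<y$ in $P[f,h]$. If $x$ and $y$ lie in a common factor, then $x<y$ in the gluing. Otherwise $\{g(x),g(y)\}=\{0,1\}$. Since $g$ is a stage, $g(x)=1$ and $g(y)=0$, so again $x<y$ in the gluing.
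\end{proof}

Consider a gluing $P*P'$ along $U$. We regard stages of $P$ as stages of $P*P'$ by extending them with $0$, and stages of $P'$ by extending them with $1$. This does not change the ipomsets between two stages of the same factor. Since $P\setminus U$ precedes $P'\setminus U$, every stage of $P*P'$ is a stage of $P$ or of $P'$. The stages of both form the cube of $t_P=s_{P'}$.

\begin{lemma}\label{le:split}
Let $f\le g$, where $f$ is a stage of $P$ and $g$ is a stage of $P'$. There is a stage $h$ of both with $f\le h\le g$ and $(P*P')[f,g]=P[f,h]*P'[h,g]$.
\end{lemma}

\begin{proof}
Let $h$ be $1$ on $P\setminus U$ and $0$ on $P'\setminus U$. For $u\in U$, put $h(u)=1$ if $f(u)=1$, put $h(u)=0$ if $g(u)=0$, and put $h(u)=\half$ otherwise. Then $f\le h\le g$. The events of $(P*P')[f,g]$ which lie in $P$, in $P'$, and in $U$ are exactly those of $P[f,h]$, of $P'[h,g]$, and of $\act(h)$, respectively. The claim follows from the definition of gluing.
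\end{proof}

\subsection{The universal HDA}

Fix a regular language $L$ of width at most $k$, where $k\ge1$. For a conclist $U$, let $\cK_U$ be the finite set of all intersections of quotients $P\backslash L$ with $T_P=U$. The empty intersection is the set of all interval ipomsets with source interface $U$.

If $K\in\cK_U$ and $S_R=U$, then $R\backslash K\in\cK_{T_R}$. Every $K\in\cK_U$ is closed under subsumption, and so
\begin{equation}\label{eq:anti}
R\subsu R'\quad\text{implies}\quad R'\backslash K\subseteq R\backslash K .
\end{equation}

\begin{definition}
Let $D$ be a set of stages of $P$. A family $(K_f)_{f\in D}$ with $K_f\in\cK_{\act(f)}$ is \emph{consistent} if
\[
K_g\subseteq P[f,g]\backslash K_f\qquad\text{for all $f\le g$ in $D$.}
\]
A \emph{decoration} of $P$ is a consistent family indexed by all its stages.
\end{definition}

\begin{lemma}\label{le:extend}
Every consistent family $(K_f)_{f\in D}$ extends to the decoration
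\[
\bar K_h=\bigcap_{f\in D,\ f\le h}P[f,h]\backslash K_f .
\]
\end{lemma}

\begin{proof}
For $h\in D$, the term with $f=h$ is $K_h$ and all other terms contain $K_h$, so $\bar K_h=K_h$. For arbitrary stages $g\le h$, Lemma~\ref{le:three} and \eqref{eq:anti} give
\[
\bar K_h\subseteq\bigcap_{f\in D,\ f\le g}P[f,h]\backslash K_f
\subseteq\bigcap_{f\in D,\ f\le g}(P[f,g]*P[g,h])\backslash K_f
=P[g,h]\backslash\bar K_g.\qedhere
\]
\end{proof}

We define a finite HDA $\cH_L$ as follows.
\begin{itemize}
\item For $|U|\le k$, the cells in $\cH_L[U]$ are the decorations $q=(q_f)$ of the conclist $U$. There are no other cells.
\item Faces are given by $(\delta^\nu_Aq)_f=q_{f'}$, where $f'$ extends $f$ by the value $\nu$ on $A$. The identities for face maps are immediate.
\item Write $q_\circ$ for the entry of $q\in\cH_L[U]$ at the constant stage $\half$. Then $q$ is a start cell if $q_\circ\subseteq L$, and an accept cell if $\id_U\in q_\circ$.
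\end{itemize}
If $\wid(P)\le k$, then restricting a decoration $K$ of $P$ to the cube of a stage $f$ gives a cell, denoted $K|f$.

\begin{lemma}\label{le:decor}
Let $\wid(P)\le k$. Then $p\xrightarrow{P}q$ in $\cH_L$ if and only if $P$ has a decoration $K$ with $K|s_P=p$ and $K|t_P=q$.
\end{lemma}

\begin{proof}
Decorations of a starter or terminator on $U$ are just cells $r\in\cH_L[U]$. Their restrictions to the initial and final cubes are $(\delta^0_Ar,r)$ or $(r,\delta^1_Ar)$, where $A$ is the set of events started or terminated. These decorations thus correspond to the steps with the given label.

A decoration of $P$ restricts to decorations of the factors in any decomposition of $P$ into starters and terminators. Consecutive ones agree on their common cube, so they form a path.

For the converse, it suffices by induction to show that decorations of $P$ and $P'$ which agree on the common cube combine to a decoration $K$ of $P*P'$. Let $f\le g$. If both are stages of the same factor, there is nothing to check. Otherwise $f$ is a stage of $P$ and $g$ is a stage of $P'$. With $h$ from Lemma~\ref{le:split},
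\[
K_g\subseteq P'[h,g]\backslash K_h\subseteq P'[h,g]\backslash(P[f,h]\backslash K_f)=(P*P')[f,g]\backslash K_f.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:lang}
$L(\cH_L)=L$.
\end{proposition}

\begin{proof}
Suppose that $p\xrightarrow{P}q$ with $p$ a start cell and $q$ an accept cell. Lemma~\ref{le:decor} gives $\id_{T_P}\in q_\circ\subseteq P\backslash p_\circ$, so $P\in p_\circ\subseteq L$.

Conversely, let $P\in L$. Apply Lemma~\ref{le:extend} to the single set $K_{s_P}=\id_{S_P}\backslash L$. In the resulting decoration, $\bar K_{s_P}\subseteq L$ and $\id_{T_P}\in\bar K_{t_P}=P\backslash L$. By Lemma~\ref{le:decor}, $P$ is accepted.
\end{proof}

\subsection{Aperiodicity}

By Lemmas~\ref{le:extend} and~\ref{le:decor}, the existence of a path depends only on the ipomsets between its initial and final cubes. The refinements of its label, which may count, need not be examined. We use this to transfer aperiodicity from $L$ to $\cH_L$.

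\begin{proposition}\label{pr:aperiodic}
Suppose there is $N\ge1$ such that
\begin{equation}\label{eq:aper}
A*R^N*B\in L\iff A*R^{N+1}*B\in L
\end{equation}
whenever these gluings are defined. Then $\cH_L$ is aperiodic.
\end{proposition}

\begin{proof}
Let $S_P=T_P=U$ and $p,q\in\cH_L[U]$. We show that the truth of $p\xrightarrow{P^n}q$ does not depend on $n$ for $n\ge N+2k$. We may assume that $\wid(P)\le k$ and that $P$ is not an identity. As $|S_P|=|T_P|$, some event of $P$ is then not a source. So $P^n$ has at least $n>k$ events which are not sources, and one of them is inner.

This inner event has value $0$ throughout the initial cube of $P^n$ and value $1$ throughout the final cube. Hence no stage in the final cube is less than or equal to a stage in the initial cube. By Lemmas~\ref{le:extend} and~\ref{le:decor}, $p\xrightarrow{P^n}q$ is equivalent to
\begin{equation}\label{eq:cond}
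q_g\subseteq P^n[f,g]\backslash p_f
\end{equation}
for all $f$ in the initial cube and $g$ in the final cube with $f\le g$. We index both cubes by $\{0,\half,1\}^U$.

Define a partial map $\pi$ on $U$ by $\pi(u)=u'$ if the source of $P$ at position $u$ is also its target at position $u'$. This map is injective and preserves the event order. If $\pi^k(u)$ is defined, then $u,\pi(u),\dots,\pi^k(u)$ is either constant or strictly monotone, and the latter is excluded by $|U|\le k$. Let $Z$ be the set of fixed points of $\pi$. For all $m\ge k$, the events which are both sources and targets of $P^m$ are thus exactly those at the positions in $Z$. In particular, $f\le g$ holds in $P^n$ if and only if $f(u)\le g(u)$ for all $u\in Z$. This does not depend on $n$.

Fix such $f$ and $g$. The ipomset $P^n[f,g]$ arises from $P^n$ by deleting the sources with $f=1$ and the targets with $g=0$. The remaining sources with $f=0$ cease to be sources, and the remaining targets with $g=1$ cease to be targets. Let $R$ be obtained from $P$ by deleting the events at those positions $u\in Z$ for which $f(u)=1$ or $g(u)=0$. In
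\[
P^n=P^k*P^{n-2k}*P^k,
\]
the sources outside $Z$ occur only in the first factor, and the targets outside $Z$ only in the last. It follows that
\[
P^n[f,g]=A*R^{n-2k}*B
\]
for ipomsets $A$ and $B$ which do not depend on $n$. Since $p_f$ is an intersection of quotients of $L$, property \eqref{eq:aper} shows that $(A*R^{n-2k}*B)\backslash p_f$ is the same set for all $n\ge N+2k$. So \eqref{eq:cond} does not depend on $n$.
\end{proof}

\section{A Sharp B\"uchi-Elgot-Trakhtenbrot Theorem}\label{se:bet}

We now assemble the main theorem, and then prove that its hypothesis cannot be weakened.

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $L\subseteq\iPoms$.
\begin{enumerate}
\item If $L$ is MSO-definable, then for every $k\ge1$ the set $L_{[k]}\Down$ is MSO-definable and $L_{[k]}\down$ is regular. Both constructions are effective.
\item $L$ is regular if and only if $L=M\down$ for an MSO-definable $M\subseteq\iPoms$ of bounded spread.
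\item $L$ is the language of a finite aperiodic HDA if and only if it is FO-definable, has bounded width, and satisfies $L=L\down$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Theorem~\ref{th:closure}, $L_{[k]}\Down$ is effectively MSO-definable, and hence so is $L_{[k]}\down$. The latter is a language of width at most $2k$ by Lemma~\ref{le:width}. It is effectively regular by Theorem~\ref{th:bet}.

2. One direction is item~1. If $L$ is regular, take $M=L$ and use Theorem~\ref{th:bet} and Lemma~\ref{le:width}.

3. Let $L$ be an FO-definable language of width at most $k$. It is regular by Theorem~\ref{th:bet}. It satisfies \eqref{eq:aper} for some $N\ge1$ by Theorem~\ref{th:elz}, as both sides of \eqref{eq:aper} are false when one of $A,R,B$ has width greater than $k$. By Propositions~\ref{pr:lang} and~\ref{pr:aperiodic}, $\cH_L$ is a finite aperiodic HDA with language $L$.

Conversely, let $\cH$ be finite and aperiodic, with cells of dimension at most $k$. By Lemma~\ref{le:paths}, sending $P\in\iiPoms_{\le k}$ to the relation ${\xrightarrow{P}}\subseteq\cH[S_P]\times\cH[T_P]$ is a functor. Its image is a finite category whose endomorphisms satisfy $e^n=e^{n+1}$, and membership in $L(\cH)$ depends only on this relation. So $L(\cH)$ is FO-definable by Theorem~\ref{th:elz}.
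\end{proof}

In item~3, aperiodicity cannot be replaced by strong counter-freeness.

\begin{example}\label{ex:strong}
Let $D$ consist of two concurrent events labelled $a$, without interfaces. Let $L$ be the set of gluings of blocks $a$ and $D$ in which $D,a,D$ never occur as three consecutive blocks. Passing to a subsumed ipomset replaces some blocks $D$ by $aa$, which cannot create this pattern. So $L$ is a language of width $2$. It is FO-definable: there are no interfaces, all labels are $a$, each event is concurrent with at most one other, and the pattern does not occur.

Let $\cH$ be a finite HDA with language $L$. For large $n$, an accepting path for $D^n$ visits the same cell $q$ after $D^i$ and after $D^j$, for some $i<j$. By Lemma~\ref{le:paths}, $q$ has a loop labelled $a^{2(j-i)}$. If $\cH$ were strongly counter-free, then $q$ would have a loop labelled $a$, and $\cH$ would accept $D^j*a*D^{n-i}\notin L$.
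\end{example}

\subsection{Optimality}

A class $\cC\subseteq\iPoms$ is \emph{closed under relabelling} if membership in it does not depend on $\lambda$. We do not assume that $\cC$ is definable or closed under deleting events. For this reason the next theorem speaks of sets lying between two closures. Corollary~\ref{co:definable} gives the simpler form for definable classes.

\begin{theorem}\label{th:dichotomy}
Let $|\Sigma|\ge2$ and let $\cC\subseteq\iPoms$ be closed under relabelling. The following are equivalent:
\begin{enumerate}
\item $\cC$ has bounded spread;
\item both the width and the length of ladders are bounded in $\cC$;
\item for every MSO sentence $\phi$ there is a regular $M$ with $(L(\phi)\cap\cC)\down\subseteq M\subseteq L(\phi)\down$;
\item the interfaces in $\cC$ have bounded size, and for every MSO sentence $\phi$ there is an MSO-definable $M$ with $(L(\phi)\cap\cC)\Down\subseteq M\subseteq L(\phi)\Down$.
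\end{enumerate}
The equivalence remains true if $\phi$ ranges only over FO sentences in items 3 and 4.
\end{theorem}

Before the proof we introduce some notation. Let $Q$ be an ipomset, let $Z=S_Q\cap T_Q$, and let $z_1,\dots,z_\ell$ be a linear extension of the order on its inner events. The associated \emph{sequentialisation} of $Q$ is
\begin{equation}\label{eq:seq}
P=E_S*E_1*\dotsb*E_\ell*E_T .
\end{equation}
Here $E_S$ is the terminator on $S_Q$ with targets $Z$, $E_T$ is the starter on $T_Q$ with sources $Z$, and $E_i$ is the antichain $Z\cup\{z_i\}$ of $Q$ with both interfaces equal to $Z$. Then $P$ is interval and $P\subsu Q$. If the interfaces of $Q$ have size at most $d$, then $\wid(P)\le d+1$. The \emph{word} of $P$ is $\lambda(z_1)\dotsm\lambda(z_\ell)$, and $|v|_b$ denotes the number of letters $b$ in a word $v$.

\begin{lemma}\label{le:pump}
Let $M\subseteq L(\phi)\down$ have at most $N$ quotients. Suppose that $M$ contains a sequentialisation of $Q$ with word $uvu'$, where $|v|_b\ge N$. Then $v=v_1v_2v_3$ with $|v_2|_b\ge1$, such that for every $m\ge1$ there is a model of $\phi$ which has the same interfaces as $Q$ and whose inner events have a linear extension labelled $uv_1v_2^mv_3u'$.
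\end{lemma}

\begin{proof}
In \eqref{eq:seq}, consider the prefix which ends with $u$ and the $N$ prefixes which end at the first $N$ letters $b$ of $v$. All have target interface $Z$, and two of them have the same quotient. Repeating the factor between these two gives ipomsets $P_m\in M$ in which the inner events form a chain with the stated labels. Each $P_m$ is subsumed by a model of $\phi$, and this model has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Items 1 and 2 are equivalent by Lemmas~\ref{le:width} and~\ref{le:ladder}, and they imply items 3 and 4 by Theorem~\ref{th:main}. Now assume item 3 or item 4 for FO sentences. We first derive the following.
\begin{quote}
$(*)$ The interfaces in $\cC$ have size at most some $d$, and for every FO sentence $\phi$ there is a regular $M\subseteq L(\phi)\down$ which contains all sequentialisations of members of $L(\phi)\cap\cC$.
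\end{quote}
Under item 3, we obtain $d$ by taking a valid sentence for $\phi$, since regular languages have bounded width; the rest is immediate. Under item 4, we replace $M$ by $(M\cap\iiPoms_{\le d+1})\down$, which is regular by Theorem~\ref{th:bet}.

We deduce item 2 from $(*)$. Fix distinct letters $a,b\in\Sigma$. Members of $\cC$ have at most $2d$ events which are not inner. So if antichains or ladders are unbounded in $\cC$, they remain unbounded when restricted to inner events.

\emph{The width is bounded.} Let $\phi_1$ state that any two distinct $b$-events $y,y'$ are concurrent, and that some $a$-event $x$ satisfies $y\evord x\evord y'$ or $y'\evord x\evord y$. In a model, list the $b$-events in event order. By acyclicity, different pairs of consecutive $b$-events have different witnesses $x$. So the number of $b$-events exceeds the number of $a$-events by at most one.

Take $M$ from $(*)$ for $\phi_1$, and let $N\ge1$ bound the number of its quotients. Suppose that some $Q\in\cC$ has an antichain $x_1\evord y_1\evord\dotsb\evord x_N\evord y_N$ of inner events. Label the $y_i$ by $b$ and all other events by $a$. Then $Q\in L(\phi_1)\cap\cC$. List first the inner events which precede some $y_i$, then the $y_i$, and then the remaining inner events, respecting $<$ within each group. This is a linear extension. Lemma~\ref{le:pump} with $v=b^N$ gives models of $\phi_1$ with a fixed number of $a$-events and arbitrarily many $b$-events, a contradiction.

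\emph{Ladders are bounded.} Let $\phi_2$ state that there are distinct $b$-events $w,w'$ such that, for any two distinct $b$-events $y,y'\notin\{w,w'\}$,
\begin{itemize}
\item[(i)] some $a$-event lies strictly between $y$ and $y'$ in the precedence order, and
\item[(ii)] some $a$-event $x$ with $x<w$ and $x<w'$ has $\tp(x,y)\ne\tp(x,y')$.
\end{itemize}
Consider a model with at most $d$ sources whose inner events have a linear extension with a prefix labelled $u\,bb$. An event lying between two others is inner, so by (i), one of the last two events of this prefix is $w$ or $w'$. Every $a$-event preceding that event is a source or occurs in $u$. Thus at most $|u|+d$ events can serve as $x$ in (ii), and
\begin{equation}\label{eq:count}
\text{the model has at most } 2+4^{|u|+d} \text{ events labelled } b.
\end{equation}

Take $M$ from $(*)$ for $\phi_2$, and let $N\ge1$ bound the number of its quotients. Suppose that some $Q\in\cC$ has a ladder $(X,Y)$ of length $2N+2$ made of inner events. Let $I$ be the set of inner events which are less than or equal to an event of $X$. Then $I\cap Y=\emptyset$. Delete the rungs of the two greatest events of $X$. This leaves a ladder $(X_0,Y_0)$ of length $2N$; let $x^*$ be the greatest event of $X_0$.

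List first the events of $I$ which are not strictly above $x^*$, then the other events of $I$, and then the remaining inner events, respecting $<$ within each group. This is a linear extension. Its second group has at least two events, and we let $w,w'$ be the last two. Both lie strictly above all of $X_0$.

Label $w$, $w'$ and every second event of the chain $Y_0$ by $b$, and label all other events by $a$. The skipped events of $Y_0$ witness (i), and the events of $X_0$ witness (ii). So $Q\in L(\phi_2)\cap\cC$. The word of the chosen sequentialisation is $u\,bb\,v$ with $|v|_b=N$. Applying Lemma~\ref{le:pump} to the factor $v$ leaves the prefix $u\,bb$ unchanged and produces models with arbitrarily many $b$-events. This contradicts \eqref{eq:count}.
\end{proof}

\begin{corollary}\label{co:definable}
Let $|\Sigma|\ge2$ and let $\cC$ be MSO-definable and closed under relabelling. Then $L\down$ is regular for every MSO-definable $L\subseteq\cC$ if and only if $\cC$ has bounded spread.
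\end{corollary}

\begin{proof}
Bounded spread suffices by Theorem~\ref{th:main}. Conversely, $M=(L(\phi)\cap\cC)\down$ witnesses item 3 of Theorem~\ref{th:dichotomy}.
\end{proof}

We can now describe the intermediate classes asked for in \cite{BET}. Say that a class $\cD\supseteq\iiPoms$ has \emph{definable closures} if $L\Down\cap\cD$ is MSO-definable for all $k$ and all MSO-definable $L\subseteq\cD_{\le k}$.

\begin{corollary}
Let $|\Sigma|\ge2$ and let $\cD\supseteq\iiPoms$ be MSO-definable and closed under relabelling.
\begin{enumerate}
\item $\cD$ has definable closures if and only if, for each $k$, the ladders in $\cD_{\le k}$ have bounded length. In particular, all the classes $\cD_2\subsetneq\cD_3\subsetneq\dotsb$ of Example~\ref{ex:classes} have definable closures.
\item Suppose that membership in $\cD$ depends only on the precedence order and is preserved by deleting events. Then $\cD$ has definable closures if and only if $\cD\subseteq\cD_n$ for some $n$.
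\end{enumerate}
\end{corollary}

\begin{proof}
1. If the ladders are bounded, use Lemma~\ref{le:ladder} and Theorem~\ref{th:closure}. Conversely, if $L\subseteq\cD_{\le k}$ and $L\Down\cap\cD$ is definable, then $L\down$ is definable, and it is regular by Theorem~\ref{th:bet}. So $\cD_{\le k}$ has bounded spread by Corollary~\ref{co:definable}, and its ladders are bounded by Lemma~\ref{le:ladder}.

2. Sufficiency follows from item 1 and Example~\ref{ex:classes}. If $\cD$ lies in no $\cD_n$, then for each $n$ it contains the ipomsets made of two concurrent chains of $n$ events, with every event order. These have width $2$ and include ladders (L2) of length $n$.
\end{proof}

\begin{remark}
Theorem~\ref{th:dichotomy} is false over a single letter. For $n\le m$, let $Q(n,m)$ consist of chains $x_1<\dotsb<x_m$ and $y_1<\dotsb<y_m$, with $x_i<y_j$ if $i\le\min(j,n)$ and $x_i\evord y_j$ otherwise. Its spread lies between $n$ and $n+2$, and $Q(n,m)\subsu Q(n',m)$ for $n'\le n$.

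The structure $Q(n,m)$ is interpretable, uniformly in $n$ and $m$, in two copies of the word $0^n1^{m-n}$. So the truth of a sentence $\phi$ in it is a regular property of that word. Hence there is $p\ge1$ such that $Q(n,m)$ and $Q(n-p,m)$ agree on $\phi$ whenever $n\ge2p$ and $m-n\ge p$. Every model of $\phi$ in $\cC=\{Q(n,2n)\mid n\ge1\}$ is therefore subsumed by a model $Q(n',2n)$ with $n'<2p$. Thus $\cC$ satisfies item 3, with $M=L(\phi)_{[2p+1]}\down$, although its spread is unbounded.
\end{remark}

\section{Conclusion}

We have shown that the translation from MSO to HDAs, known for interval ipomsets of bounded width, holds for all classes of bounded spread. Over two or more letters it holds for no other class closed under relabelling, the obstructions being antichains and two kinds of ladders. On classes of bounded spread, subsumption closure is a polynomial-time operation on formulas. We have also shown that the first-order definable regular languages are those of aperiodic HDAs, and that strongly counter-free HDAs accept strictly fewer languages.

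Our optimality result concerns classes and not individual sets: $\iPoms_{\le2}$ has unbounded spread, yet $\iPoms_{\le 2}\down=\iiPoms_{\le2}$ is regular. We have not tried to make $\cH_L$ small; for a language with $m$ quotients it has at most $2^{m3^k}$ cells over each conclist, and we do not know whether such a cost is needed for aperiodicity. Finally, all our ipomsets are finite, and it remains to be seen whether spread and decorations extend to the $\omega$-HDAs of \cite{PAF}.

\end{document}
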